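\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\newcommand{\nb}{\bar n}
\newcommand{\gd}{\gamma_{\mathrm d}}
\newcommand{\Amp}{\mathcal A}
\newcommand{\ain}{a_{\mathrm{in}}}
\newcommand{\aout}{a_{\mathrm{out}}}
\newcommand{\bin}{b_{\mathrm{in}}}

\begin{document}

\title{Heralding a Single Phonon, or Any Pure State, in a Room-temperature Mechanical Resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detecting a Stokes photon adds a phonon to a mechanical resonator. At a large thermal occupancy $\nb$ the result is still a broad mixture, with a Wigner negativity of depth $\sim\nb^{-2}$. We determine theoretically how much better a measurement of the scattered light can do, with thermal decoherence and optical loss included. For arbitrary measurements of the Stokes light we find the exact set of states that can be heralded. The deepest negativity, $\sim\eta C/\nb$ at cooperativity $C$ and efficiency $\eta$, follows a dark interval and a single click. Measuring both sidebands jointly removes this ceiling. We construct a measurement that heralds any pure state, including the one-phonon Fock state, with fidelity arbitrarily close to one at every temperature, cooperativity and efficiency. In the weak-coupling regime, its success probability at fixed fidelity is $\exp[-O(\sqrt{\nb/\eta C})]$, and we prove that no preset drive can improve the order of this exponent.
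\end{abstract}

\maketitle

A gigahertz resonator at $300$~K holds more than a thousand thermal phonons, yet one photon scattered from it carries a record of the gain or loss of exactly one. Detecting that photon is enough to make the motion non-Gaussian. Patel \emph{et al.}~\cite{Patel} heralded phonon addition and subtraction in this way at $\nb\approx1580$ and reconstructed the resulting states, and Enzian \emph{et al.} performed related experiments with Brillouin resonators~\cite{Enzian1,Enzian2}. Such states remain close to classical ones. An ideal phonon-added thermal state has fidelity $(\nb+1)^{-2}$ with the Fock state $\ket1$, and the minimum of its Wigner function is $-(2/\pi)(2\nb+1)^{-2}$. It is natural to ask whether this reflects the temperature or merely the choice of measurement.

In optics, photon-added thermal states have long been known to be nonclassical~\cite{Agarwal,Zavatta}, and coherent combinations of addition and subtraction are a standard tool for engineering states and operations~\cite{Fiurasek,LeeNha}. For a Gaussian state shared by two parties, steering decides whether a measurement by one can create Wigner negativity for the other~\cite{Walschaers}. The amount created by photon subtraction has also been computed~\cite{Xiang}.

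In mechanics, single-phonon states have been heralded from modes that start near their ground state~\cite{Hong,Velez}. Proposals for more general states start from a known pure state~\cite{Vanner}, or use an optical measurement that outpaces thermal decoherence~\cite{Khalili,Milburn}. At higher temperatures, zero-photon detection improves on laser cooling~\cite{Cryer,Clarke}, and a click in a filtered Stokes mode has been predicted to give Wigner negativity up to about $20$~K in a model device~\cite{Bordin}. Entanglement between a resonator and its output light can even survive at arbitrarily high temperature~\cite{Miao,Direkci}. To our knowledge, none of these works identifies the best state that can be heralded when the bath is much faster than the optical coupling.

In this work we solve that problem in three steps. We first find every state that can be heralded by measuring the Stokes light, and show that one click after a dark interval gives the deepest negativity. We then show that a joint measurement of both sidebands can herald any pure state, with no threshold in temperature, coupling or loss. Finally, we prove that the probability we obtain has the optimal exponent, up to a constant factor. All results are analytical, and the proofs are given in the Appendix.

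We use the resolved-sideband model of Ref.~\cite{Patel}, with the cavity adiabatically eliminated, and allow red and blue drives with amplitudes $u(t)$ and $v(t)$:
\begin{align}
\dot b&=-\tfrac12(\gamma+|u|^2-|v|^2)\,b-\sqrt\gamma\,\bin-u^*c+v\,c^\dagger,\nonumber\\
\aout&=\ain+\sqrt\eta\,(u\,b+v\,b^\dagger).\label{model}
\end{align}
Here $\gamma$ is the intrinsic damping rate and $\bin$ is a thermal input of occupancy $\nb$. A fraction $\eta>0$ of the scattered light is collected, and $c=\sqrt\eta\,\ain+\sqrt{1-\eta}\,a_{\rm loss}$ combines two vacuum inputs. The resonator starts in equilibrium with its bath. The available laser power limits the scattering rate to $|u|^2+|v|^2\le\Gamma$, and $C=\Gamma/\gamma$ is the cooperativity. We define
\begin{equation}
\gd=\gamma(\nb+1)+\Gamma,\qquad M=\sqrt{\gd/(\eta\Gamma)}.
\end{equation}
Thus $M^2$ compares the total decoherence rate with the useful measurement rate. We are mainly interested in the weak-coupling regime $1/\eta\ll M\ll\nb$, where $M\approx\sqrt{\nb/\eta C}$. A \emph{herald} is a set of outcomes of a measurement on the collected light. We write $P$ for its probability, $W$ for the Wigner function of the mechanical state it leaves, and $F$ for the fidelity of that state with a pure target.

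We begin with \emph{Stokes heralds}. In these the laser is red- or blue-detuned at each instant, and the Stokes light is measured in any way at all. Each anti-Stokes mode is discarded, heterodyned or required to be empty. The drive, and any feedback force on the resonator, may depend on earlier results. This class includes the phonon addition of Ref.~\cite{Patel} and its combinations with laser cooling, feedback cooling and zero-photon detection.

Let $\Amp_m$ be the quantum-limited amplifier of gain $m+1$, which turns the vacuum into a thermal state of occupancy $m$. Our first result is that, \emph{up to taking limits, the states produced by Stokes heralds are exactly}
\begin{equation}
\rho=\Amp_{m_*}(\sigma),\label{set}
\end{equation}
\emph{where $\sigma$ is an arbitrary state and}
\begin{equation}
m_*=\frac{2\nb}{1+C+\sqrt{(1+C)^2+4\eta C\nb}}.\label{mstar}
\end{equation}
\emph{Consequently, at every point of phase space and for every pure target,}
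\begin{equation}
W\ge-\frac{2}{\pi(2m_*+1)^2},\qquad F\le\frac1{m_*+1}.\label{ceiling}
\end{equation}

The bound on $W$ is reached by $\sigma=\ketbra1$, for which $\rho$ is a phonon-added thermal state of occupancy $m_*$. A click detector suffices to prepare it. One drives on the red side and waits for an interval with no clicks, which brings the conditional occupancy down to $m_*$~\cite{Clarke}. One then switches to the blue side and accepts an immediate click. No photon-number resolution, mode shaping, quantum memory or feedback can deepen the negativity of a Stokes herald beyond this.

In the weak-coupling regime $m_*\approx M$, and the dark interval occurs with probability of order $M/\nb$. The depth of the negativity is then $\eta C/(2\pi\nb)$, larger by a factor $\eta C\nb$ than for a bare click. As an illustration, take the values $\nb=1578$ and $C\approx0.24$ suggested by Ref.~\cite{Patel}, with $\eta$ equal to its cavity efficiency of $0.23$. Then $m_*\approx158$ and the gain is about $100$. The mean phonon number ends near $\nb/5$ instead of $2\nb$.

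The ceiling in Eq.~\eqref{ceiling} can be broken with three photons. After the dark interval, apply a short red pulse and then a short blue pulse. Project the light onto a superposition of two alternatives: one Stokes photon, or two Stokes photons and one anti-Stokes photon. Both alternatives add one phonon, so they interfere, and the heralded operation can be made proportional to $b^\dagger(1-b^\dagger b/3m_*)$. For large $m_*$ this gives three times the negativity allowed by Eq.~\eqref{ceiling}.

With more photons, no ceiling remains. Our second and main result is the following. \emph{Let $\ket\psi$ be any pure state with mean phonon number $N$, and let $0<\delta<1$. For all $\nb$, $\Gamma>0$ and $\eta>0$, there is a herald with}
\begin{equation}
F\ge1-\delta,\qquad P\ge\exp\!\left[-\frac{212\,(N+1)M}{\delta}\right].\label{main}
\end{equation}
The protocol has a preliminary stage of heterodyne detection and one feedback displacement. A fixed train of alternating blue and red pulses follows, and their output is projected onto an explicit state with finitely many photons. For $\ket\psi=\ket1$ the Wigner function at the origin is at most $-(2/\pi)(1-2\delta)$. The bath acts throughout, and the resonator is never deterministically cooled near its ground state.

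The mechanism is that vacuum noise makes no contribution to photon-counting amplitudes. When $\aout$ acts on the joint state, the term $\ain$ drops out. What remains is a noiseless copy of $b$ during a red pulse and of $b^\dagger$ during a blue pulse, however weak the coupling. The Stokes light alone gives access only to functions of $b^\dagger$, which cannot remove thermal noise. The two sidebands together give access to every operator, including $\ketbra{\psi}{0}$. Weak coupling makes the required optical amplitudes small, so it costs probability and leaves the fidelity unrestricted. This is an optomechanical analogue of the Reeh--Schlieder property of quantum fields~\cite{Reeh}. A similar exchange of probability for precision is familiar from probabilistic metrology~\cite{Gendra}.

Our third result shows that an exponential cost is unavoidable. \emph{Suppose that $\max(2,1/\eta)\le M\le\nb$. For any preset $u(t)$ and $v(t)$, any measurement of the collected light and any feedback force, a herald of probability $P=e^{-\ell}$ obeys}
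\begin{equation}
F\le\frac{7(\ell+1)}{M},\qquad W\ge-\frac{4(\ell+2)^2}{M^2}.\label{converse}
\end{equation}
For a fixed target and any fixed fidelity $0<F<1$, Eqs.~\eqref{main} and \eqref{converse} together give the best possible probability in this regime:
\begin{equation}
\ln(1/P)=\Theta(M)=\Theta\big(\sqrt{\nb/\eta C}\big).
\end{equation}
Equation~\eqref{converse} also shows that the dark-interval protocol is within a factor of order $(\ell+2)^2$ of the deepest negativity that both sidebands can provide at probability $e^{-\ell}$.

Equation~\eqref{model} treats the cavity as instantaneous. Using it on the time scale $1/\gd$, and on the shorter scale $\sim\delta/[(N+1)\gd]$ of our pulses, requires a cavity linewidth $\kappa$ and a mechanical frequency $\omega_{\rm m}$ above the corresponding rates. The device of Ref.~\cite{Patel} has $\gd\approx4\kappa$, so the numbers given above are only illustrative. The absence of a threshold, however, does not depend on this approximation. Consider the full linearized equations
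\begin{equation}
\dot a=\big(i\Delta-\tfrac\kappa2\big)a-iGx+\text{vacuum inputs},\quad \dot x=\omega_{\rm m}p,\label{full}
\end{equation}
with $\aout=\ain+\sqrt{\eta_{\rm d}\kappa_{\rm e}}\,a$. Here $\kappa_{\rm e}$ is the external coupling rate and $\eta_{\rm d}$ the efficiency of the detection path. The bath may be any Gaussian bath that couples to the position $x$ and leaves $p(t)$ continuous in mean square. Our last result is that, \emph{for one continuous laser at any detuning, any nonzero $G$, $\kappa_{\rm e}$ and $\eta_{\rm d}$, and any temperature, every pure state can be heralded with fidelity arbitrarily close to one and $P>0$.} The off-resonant sideband now does the work of the second drive. This strengthens the universal entanglement of Refs.~\cite{Miao,Direkci} to universal state preparation, for a single mechanical mode and unrestricted detection bandwidth.

In summary, temperature and weak coupling set an exact limit on what the Stokes light can herald, whereas for the full output field they limit only the probability of success. The dark-interval protocol needs little beyond the apparatus of Ref.~\cite{Patel}, although it does need a fast cavity and efficient collection. The general protocol is a statement of principle. Its probability is far too small for that device, and we have neither optimized the constants nor decomposed its measurement into optical elements. We have also not treated dark counts or the readout of the prepared state. It remains open whether drives that adapt to earlier results can evade Eq.~\eqref{converse}, and what the sharp constant in the exponent is.

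\section*{Appendix}
\appendix

\section{Conventions and dark evolution}\label{A}

A herald is described by an operator $0\le E\le1$ on the collected light, and it leaves the resonator in the state $\Tr_{\rm L}(E\rho_{\rm tot})/P$. We use standard properties of Gaussian states and channels~\cite{Weedbrook}.

Light collected during a finite time has a finite mean photon number. Any $E$ is a strong limit of operators acting on finitely many temporal modes, obtained by compressing $E$ to the first $k$ modes of a basis. The heralded states then converge in trace norm. It is therefore enough to prove the bounds for finitely many modes.

The equations of motion are linear, so a feedback force only displaces the resonator and the later output by known amounts. A protocol with feedback is thus equivalent to a measurement of the unforced output, followed by an outcome-dependent displacement of the resonator.

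Suppose that only one drive is on, with rate $\Gamma_t\le\Gamma$, and that no photon is detected. A thermal state then remains thermal, because the evolution is Gaussian and phase-insensitive~\cite{Clarke}. With $L=ub+vb^\dagger$, the conditioning adds $-\eta(\ev{L^\dagger b^\dagger bL}-m\ev{L^\dagger L})$ to the rate of change of its occupancy $m$. Hence
\begin{align}
\text{red:}\quad\dot m&=\gamma(\nb-m)-\Gamma_tm-\eta\Gamma_tm^2,\label{red}\\
\text{blue:}\quad\dot m&=\gamma(\nb-m)+\Gamma_t(m+1)-\eta\Gamma_t(m+1)^2.\label{blue}
\end{align}
The click rates are $\eta\Gamma_tm$ and $\eta\Gamma_t(m+1)$, respectively. The right side of Eq.~\eqref{blue} exceeds that of Eq.~\eqref{red} by $\Gamma_t(1-\eta)(2m+1)\ge0$. Both are therefore at least $\gamma(\nb-m)-\Gamma m-\eta\Gamma m^2$, whose nonnegative root is $m_*$. Since $m$ starts at $\nb\ge m_*$, it never falls below $m_*$.

Finding a mode empty is the same as heterodyning it with result zero. For Gaussian states, the covariance left by heterodyne detection does not depend on the result, and it can only grow if fewer modes are measured. So $m\ge m_*$ also holds when only some of the output is heterodyned or found empty.

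For a constant red drive, put $\lambda_*=\gamma+\Gamma+2\eta\Gamma m_*$. Solving Eq.~\eqref{red} and integrating the click rate gives
\begin{align}
0\le m(t)-m_*&\le\frac{\lambda_*}{\eta\Gamma(e^{\lambda_*t}-1)},\\
P_{\rm dark}(t)&=\frac{e^{-\eta\Gamma m_*t}}{1+\eta\Gamma(\nb-m_*)(1-e^{-\lambda_*t})/\lambda_*}.
\end{align}
In the weak-coupling regime $\lambda_*\approx2\eta\Gamma m_*$. A few times $1/\lambda_*$ then bring $m$ close to $m_*$, with $P_{\rm dark}$ of order $m_*/\nb$.

\section{States heralded by the Stokes light}

\subsection{Amplifier form}

Write $\hat n=b^\dagger b$ and $\theta=m/(m+1)$. The amplifier acts as
\begin{equation}
\Amp_m(\sigma)=(1-\theta)\sum_{l\ge0}\frac{\theta^l}{l!}\,b^{\dagger l}(1-\theta)^{\hat n/2}\sigma(1-\theta)^{\hat n/2}b^l.\label{amp}
\end{equation}
Representing a Gaussian state through a channel acting on one party was used to study discord in Ref.~\cite{Pirandola}. Here the channel can be read off from a symmetry.

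First fix the drive, and discard each anti-Stokes mode or require it to be empty. Let $\rho_{\rm tot}$ be the resulting Gaussian state of $b$ and Stokes modes $a_1,\dots,a_k$. Equation~\eqref{model} is unchanged if the mechanical operators and the optical fields of red pulses are multiplied by $e^{i\varphi}$, and the optical fields of blue pulses by $e^{-i\varphi}$. Therefore $\rho_{\rm tot}$ commutes with $\hat n-\sum_ja_j^\dagger a_j$.

The kernel $\bra0e^{\beta^*b+z^*\cdot a}\rho_{\rm tot}e^{\beta'b^\dagger+z'\cdot a^\dagger}\ket0$ is the exponential of a quadratic form. The symmetry allows only the terms $\beta^*\beta'$, $z_j^*z_l'$, $\beta^*z_j^*$ and $\beta'z_j'$. It follows that
\begin{equation}
\rho_{\rm tot}=e^{K^\dagger}(\theta^{\hat n}\otimes\varrho)\,e^{K},\qquad K^\dagger=b^\dagger\sum_jq_ja_j^\dagger,
\end{equation}
for some constants $q_j$, where $\varrho=\bra{0}_b\rho_{\rm tot}\ket{0}_b\ge0$. Projecting the light onto vacuum shows that the occupancy $m$ corresponding to $\theta$ is the one left by a dark outcome. Thus $m\ge m_*$ by Appendix~\ref{A}.

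Now $\theta^{\hat n}=\sum_l(\theta^l/l!)\,b^{\dagger l}\ketbra0b^l$, and $b^\dagger$ commutes with $K^\dagger$. Comparison with Eq.~\eqref{amp} gives $\rho_{\rm tot}=(\Amp_m\otimes\mathrm{id})(\rho')$, with
\begin{equation}
\rho'=\frac{e^{K^\dagger/\sqrt{1-\theta}}\,(\ketbra0\otimes\varrho)\,e^{K/\sqrt{1-\theta}}}{1-\theta}\ge0.
\end{equation}
Since $\Amp_m$ preserves the trace, $\rho'$ is a state. Any herald $E$ therefore leaves $\Amp_m(\sigma)$ with $\sigma=\Tr_{\rm L}(E\rho')/P$. The gains of quantum-limited amplifiers multiply under composition, so this state is also an output of $\Amp_{m_*}$.

Heterodyne results and feedback forces only add displacements, and a displaced amplifier output is again an amplifier output. In an adaptive protocol, each sequence of results fixes one drive and one positive operator on the light. The heralded state is a mixture over these sequences, and the outputs of $\Amp_{m_*}$ form a convex set. Every Stokes herald thus has the form of Eq.~\eqref{set}.

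\subsection{Wigner function and fidelity}

The amplifier is phase-insensitive and takes level $j$ to level $j+l$ with probability $\binom{j+l}{l}\theta^l(1-\theta)^{j+1}$. Summing with the sign $(-1)^{j+l}$ gives
\begin{equation}
W(0)=\frac2\pi\sum_{j\ge0}\frac{(-1)^j\bra j\sigma\ket j}{(2m+1)^{j+1}}.
\end{equation}
The most negative coefficient is that of $j=1$. Displacing $\sigma$ extends the resulting bound to all of phase space. Also $\Amp_m(\sigma)\le\Amp_m(1)=1/(m+1)$. These two facts give Eq.~\eqref{ceiling}.

\subsection{Reaching and breaking the ceiling}

A long dark interval under a red drive prepares a state arbitrarily close to the thermal state $\rho_*$ of occupancy $m_*$. Consider a subsequent pulse of length $\tau$, and put $s=\eta\Gamma\tau$. To leading order as $\tau\to0$, detecting $j$ photons in its temporal mode applies $s^{j/2}b^{\dagger j}/\sqrt{j!}$ for a blue pulse and $s^{j/2}b^j/\sqrt{j!}$ for a red one. The bath and the lost light give corrections that vanish with $\tau$.

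After a blue pulse, projecting onto a state proportional to $\sum_jc_j^*\sqrt{j!}\,s^{-j/2}\ket j$ therefore applies the polynomial $q(b^\dagger)=\sum_jc_jb^{\dagger j}$. By Eq.~\eqref{amp}, $q(b^\dagger)\rho_*q(b^\dagger)^\dagger$ is proportional to the amplifier output for the input vector $(m_*+1)^{\hat n/2}q(b^\dagger)\ket0$. Such vectors are dense, and mixtures follow from random choices. This completes the proof of Eq.~\eqref{set}. A single click corresponds to $q=b^\dagger$ and $\sigma=\ketbra1$.

For the three-photon example, use a red pulse followed by a blue pulse, and project onto $\ket{0,1}-\sqrt2\ket{1,2}/(3m_*s)$, suitably normalized. The limiting operation is $b^\dagger(1-\hat n/3m_*)$. With $\theta=m_*/(m_*+1)$,
\begin{align}
W(0)&=-\frac2\pi\frac{S(-\theta)}{S(\theta)},\\
S(y)&=\sum_{j\ge0}(j+1)y^j\Big(1-\frac j{3m_*}\Big)^2.
\end{align}
Summing the series gives $S(\theta)=(1-\theta)^{-2}(\frac13+\frac{2}{9m_*})$ and $S(-\theta)=(1+\theta)^{-2}[1+O(1/m_*)]$. As $(1-\theta)/(1+\theta)=1/(2m_*+1)$, the negativity is $3+O(1/m_*)$ times the ceiling.

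\section{Heralding an arbitrary pure state}

\subsection{Construction of the measurement}

The following lemma turns approximate optical copies of $b$ and $b^\dagger$ into a herald. We write $\|Z\|_\rho^2=\ev{Z^\dagger Z}$ for an operator $Z$. For a function $\alpha$ we write $a(\alpha)=\int\alpha(t)\aout(t)\,dt$ and $\|\alpha\|^2=\int|\alpha|^2dt$.

\emph{Lemma.} Let the resonator and the collected light be in a zero-mean Gaussian state. Fix an integer $R\ge0$. For $j=0,\dots,R$, choose functions $\alpha_j,\alpha_j'$ and put
\begin{align}
\epsilon_j={}&\|b-a(\alpha_j)\|_\rho^2+\|b^\dagger-a(\alpha_j')\|_\rho^2\nonumber\\
&+e^{-j}\big(\|\alpha_j\|^2+\|\alpha_j'\|^2\big).
\end{align}
Let $P_0$ be the probability that the $k\le2(R+1)$ modes spanned by these functions are empty. Let $\ket\psi$ have mean phonon number $N$, and suppose that
\begin{equation}
\delta_R=\frac{4(N+1)}{R+1}\sum_{j=0}^R\epsilon_j<1.
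\end{equation}
Then projection of these modes onto a suitable state with at most $R$ photons heralds $\ket\psi$ with $F\ge1-\delta_R$ and $P\ge P_0e^{-3R-1}$.

\emph{Step 1: normal form.} Let $\ket\Psi$ be a zero-mean Gaussian purification of the state of $b$ and the $k$ modes, with finitely many auxiliary modes. Finding the light empty leaves the resonator and the auxiliary modes in a pure Gaussian state $\ket\Omega$. Let $r_i$ be a complete set of canonical annihilation operators with $r_i\ket\Omega=0$.

In terms of $z=(a,r)$, the state $\ket\Psi$ is proportional to $\exp(\frac12z^\dagger\cdot\mathsf Mz^\dagger)\ket0\ket\Omega$, where $\mathsf M$ is symmetric and has norm below one. Its $rr$ block vanishes by the definition of $\ket\Omega$. A singular value decomposition of the $ar$ block gives
\begin{equation}
\ket\Psi=\sqrt{P_0}\;e^{\frac12\sum B_{il}a_i^\dagger a_l^\dagger}\,e^{\sum d_ia_i^\dagger r_i^\dagger}\ket0\ket\Omega,\label{normal}
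\end{equation}
with $\|B\|<1$ and $0\le d_i<1$. We set $d_i=0$ for any $r_i$ without an optical partner. Define $f_i$ and $g_i$ by
\begin{equation}
b^\dagger\ket\Omega=\sum_if_ir_i^\dagger\ket\Omega,\qquad b\ket\Omega=\sum_ig_ir_i^\dagger\ket\Omega.
\end{equation}

Take $Z=b-\sum_i\beta_ia_i$ for any coefficients $\beta_i$. Since $z\ket\Psi=\mathsf Mz^\dagger\ket\Psi$, there is a vector $y$ with $Z\ket\Psi=(y\cdot z^\dagger)\ket\Psi$. Projecting the light onto vacuum shows that the $r$ components of $y$ are $g_i-d_i\beta_i$. The commutation relations give $\|(y\cdot z^\dagger)\Psi\|^2=\|y\|^2+\|(y^*\cdot z)\Psi\|^2$. Hence
\begin{equation}
\|Z\|_\rho^2\ge\sum_i|g_i-d_i\beta_i|^2.
\end{equation}
The same holds with $b^\dagger$ and $f_i$ in place of $b$ and $g_i$. For $s>0$, the minimum over $\beta$ of $|g-d\beta|^2+s|\beta|^2$ is $s|g|^2/(d^2+s)$. We conclude that
\begin{equation}
\sum_i\frac{e^{-j}}{d_i^2+e^{-j}}\big(|f_i|^2+|g_i|^2\big)\le\epsilon_j.\label{ridge}
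\end{equation}

\emph{Step 2: the target vector.} Let $p_0$ and $p_1$ be the populations of the two lowest phonon levels in $\ket\Omega$. For a zero-mean Gaussian state, $p_1/p_0$ is the coefficient of $\beta^*\beta'$ in the exponent of its kernel. This coefficient is below one, because the Husimi function is integrable. Put
\begin{equation}
T=\ketbra{\psi}{0}_b,\qquad\ket\Phi=T\ket\Omega/\sqrt{p_0}.
\end{equation}
In the unit vector $\ket\Phi$, the resonator is exactly in the state $\ket\psi$.

Because $\bra0b^\dagger=0$, we have $\|[b^\dagger,T]\Omega\|^2=(N+1)p_0$. Similarly $\|[b,T]\Omega\|^2=Np_0+p_1\le(N+1)p_0$, since the cross term vanishes by parity. The operator $r_i-f_ib+g_ib^\dagger$ commutes with $b$ and $b^\dagger$, and hence with $T$. Therefore
\begin{equation}
r_iT\ket\Omega=\big(f_i[b,T]-g_i[b^\dagger,T]\big)\ket\Omega,
\end{equation}
which gives
\begin{equation}
\bra\Phi r_i^\dagger r_i\ket\Phi\le2(N+1)\big(|f_i|^2+|g_i|^2\big).\label{occ}
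\end{equation}

\emph{Step 3: truncation.} Assign to mode $i$ the cost
\begin{equation}
w_i=\#\{j\in\{0,\dots,R\}:d_i^2\le e^{-j}\}.
\end{equation}
Then $w_i\ge1$. If $w_i\le R$, then $d_i^2>e^{-w_i}$. Moreover,
\begin{equation}
w_i\le\sum_{j=0}^R\frac{2e^{-j}}{d_i^2+e^{-j}}.
\end{equation}
By Eqs.~\eqref{ridge} and \eqref{occ}, the integer-valued observable $H=\sum_iw_ir_i^\dagger r_i$ has mean at most $4(N+1)\sum_j\epsilon_j$ in $\ket\Phi$. Markov's inequality bounds the weight of $H\ge R+1$ by $\delta_R$.

Let $\ket{\Phi_R}=\sum_{\mathbf n}c_{\mathbf n}\ket{\mathbf n}_r$ be the normalized projection of $\ket\Phi$ onto $H\le R$. Then $|\braket{\Phi}{\Phi_R}|^2\ge1-\delta_R$. In $\ket{\Phi_R}$ the resonator therefore has fidelity at least $1-\delta_R$ with $\ket\psi$.

\emph{Step 4: the optical state.} Define
\begin{align}
\ket{\phi'}&=\sum_{\mathbf n}c_{\mathbf n}^*\prod_id_i^{-n_i}\ket{\mathbf n}_a,\\
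\ket\phi&=e^{J}\ket{\phi'},\qquad J=-\tfrac12\sum B_{il}^*a_ia_l.
\end{align}
Only terms with $\sum_iw_in_i\le R$ occur. Thus $\ket{\phi'}$ is well defined, has at most $R$ photons, and satisfies $\|\phi'\|^2\le e^R$. The factor $e^{J^\dagger}$ in $\bra\phi$ cancels the first exponential in Eq.~\eqref{normal}, so
\begin{equation}
\braket{\phi}{\Psi}=\sqrt{P_0}\ket{\Phi_R}.
\end{equation}
Projection onto $\ket\phi/\|\phi\|$ therefore prepares $\ket{\Phi_R}$ with probability $P_0/\|\phi\|^2$.

It remains to bound $\|\phi\|$. The operator $J$ preserves the space of at most $R$ photons. Bring $B$ to nonnegative diagonal form by a unitary change of modes, and use $-(a^2+a^{\dagger2})\le2a^\dagger a+1$. This gives $\ev{J+J^\dagger}\le R+k/2$ for unit vectors in that space. Differentiating $\|e^{tJ}\phi'\|^2$ with respect to $t$ then yields
\begin{equation}
\|\phi\|^2\le e^{R+k/2}\|\phi'\|^2\le e^{3R+1},
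\end{equation}
which proves the lemma.

\subsection{Alternating pulses}

We now prove Eq.~\eqref{main}. First drive on the red side and heterodyne the output until the conditional occupancy is at most $M$. This takes a fixed, finite time, because $\eta\Gamma m_*^2\le\gamma\nb<\gd$ implies $m_*<M$. Cancel the known mean amplitude with a force. For every record, the resonator is now in the same thermal state, of occupancy at most $M$.

Next, apply $R+1$ pairs of pulses during $-t_0<t<0$, where
\begin{equation}
t_0=M/\gd=1/(\eta\Gamma M).
\end{equation}
Each pair is a blue pulse with $v=\sqrt\Gamma$ followed by a red pulse with $u=\sqrt\Gamma$, and all pulses have equal length. Since each pair ends with its red pulse,
\begin{equation}
\mu(t)=\tfrac12\int_t^0(\gamma+|u|^2-|v|^2)\,dt'\ge0.
\end{equation}
Integrating Eq.~\eqref{model} gives $b(0)=e^{-\mu(t)}b(t)+\nu(t)$, with
\begin{equation}
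\nu(t)=\int_t^0e^{-\mu(t')}\big(-\sqrt\gamma\,\bin-u^*c+vc^\dagger\big)dt'.
\end{equation}
Both $\|\nu(t)\|_\rho^2$ and $\|\nu(t)^\dagger\|_\rho^2$ are at most $\gd|t|$.

Consider the last $l$ pairs. They last a time $\tau=x\,t_0$, with $x=l/(R+1)$. Let $\alpha(t)=2e^{-\mu(t)}/(\tau\sqrt{\eta\Gamma})$ on their red pulses, and let it vanish elsewhere. The input $\ain$ annihilates the state. So $b(0)-a(\alpha)$ acts on the state as the average of $\nu(t)$ over these pulses, and
\begin{equation}
\|b(0)-a(\alpha)\|_\rho^2\le Mx,\qquad\|\alpha\|^2\le2M/x.
\end{equation}
The same formula on the blue pulses defines a function $\alpha'$ that satisfies these bounds for $b^\dagger(0)$.

For each $j$, choose $l=\lceil(R+1)e^{-j/2}\rceil$. Then
\begin{equation}
\epsilon_j\le2M\Big(x+\frac{2e^{-j}}x\Big)\le2M\Big(3e^{-j/2}+\frac1{R+1}\Big).
\end{equation}
Summing gives $\sum_j\epsilon_j<17.25\,M$, and so $\delta_R<69(N+1)M/(R+1)$. We take
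\begin{equation}
R=\lfloor69(N+1)M/\delta\rfloor,
\end{equation}
which ensures $\delta_R<\delta$.

The probability $P_0$ is at least the probability $\exp(-\int\Lambda\,dt)$ that the whole pulse train is dark, where $\Lambda$ is the click rate. Equations~\eqref{red} and \eqref{blue} both imply $\dot m\le\gd+\Gamma m-\Lambda m$. Also $\Lambda\le\eta\Gamma(m+M)$, since $M\ge1$. Hence
\begin{equation}
\frac{d}{dt}\ln(m+M)\le\frac{\gd}{M}+\Gamma+\eta\Gamma M-\Lambda.
\end{equation}
Integrating over the train, with $m\le M$ initially, gives $\int\Lambda\,dt\le\ln2+2+\Gamma t_0$. Furthermore, $\Gamma t_0=1/(\eta M)\le M$, because $M^2\ge1/\eta$. The lemma now yields
\begin{equation}
\ln(1/P)\le3R+3+\ln2+M\le212(N+1)M/\delta.
\end{equation}

\subsection{One continuous laser}

We turn to Eq.~\eqref{full}. Subtract all mean values, which only displaces the target and the measurement. The vacuum inputs again annihilate the state. Let $\zeta(t)$ be a smooth function with compact support in $t<0$. Integration by parts shows that, acting on the state,
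\begin{align}
\int\zeta x\,dt&=\frac{i}{G\sqrt{\eta_{\rm d}\kappa_{\rm e}}}\int\Big[\big(\tfrac\kappa2-i\Delta\big)\zeta-\dot\zeta\Big]\aout\,dt,\\
\int\zeta p\,dt&=-\frac1{\omega_{\rm m}}\int\dot\zeta\,x\,dt.
\end{align}
Applying the first identity to $\dot\zeta$ shows that both integrals act as operators of the form $a(\alpha)$.

Now let $\zeta\ge0$ have unit integral, and shrink its support towards $t=0$. By continuity, the two integrals tend to $x(0)$ and $p(0)$ in $\|\cdot\|_\rho$. For every $\epsilon>0$ there are therefore functions $\alpha,\alpha'$ with $\|b-a(\alpha)\|_\rho^2+\|b^\dagger-a(\alpha')\|_\rho^2\le\epsilon$. Using them for every $j$ in the lemma gives
\begin{equation}
\delta_R\le4(N+1)\Big[\epsilon+\frac{2(\|\alpha\|^2+\|\alpha'\|^2)}{R+1}\Big].
\end{equation}
This can be made arbitrarily small by choosing first $\epsilon$ and then $R$. A Gaussian state of finitely many modes has $P_0>0$, so $P>0$. Pure states of finite energy are dense, which extends the claim to all pure targets.

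\section{Upper bound on the heralding probability}

\subsection{Characteristic function of a heralded state}

Write the displacement operator as $D(\xi)=e^{iX}$, with $X=i(\xi^*b-\xi b^\dagger)$. For a preset drive without feedback, the joint state is Gaussian with zero mean. Let $Y_0$ minimize the variance of $X-Y$ over all Hermitian linear combinations $Y$ of the collected field operators. Call the minimum $V(\xi)$.

The residual $X-Y_0$ has zero symmetrized covariance with every $Y$. For the optical operator $O=\Tr_b[D(\xi)\rho_{\rm tot}]$ we therefore have
\begin{equation}
\Tr(Oe^{iY})=e^{-V/2}\Tr\big(\rho_{\rm L}e^{i(Y+Y_0)}\big),
\end{equation}
where $\rho_{\rm L}$ is the state of the light. Since $e^{iY_0/2}e^{iY}e^{iY_0/2}=e^{i(Y+Y_0)}$, it follows that
\begin{equation}
O=e^{-V/2}\,e^{iY_0/2}\rho_{\rm L}\,e^{iY_0/2}.
\end{equation}
In particular, $O$ has trace norm $e^{-V/2}$.

Let $E_i$ be the accepted outcomes of the measurement, each followed by its feedback displacement. The characteristic function $\chi(\xi)=\ev{D(\xi)}$ of the heralded state obeys $P\chi=\Tr(O\sum_ie^{i\varphi_i}E_i)$ for some phases $\varphi_i$. The sum has operator norm at most one. Hence
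\begin{equation}
|\chi(\xi)|\le\min\{1,\;e^{\ell-V(\xi)/2}\}.\label{chi}
\end{equation}

\subsection{Residual variance}

We bound $V$ by a Cram\'er--Rao argument of the kind used in waveform estimation~\cite{Tsang}. Symmetrized covariances in Eq.~\eqref{model} are unchanged if the inputs are replaced by independent classical complex white noises. Their strengths are $\nb+\frac12$ for $\bin$ and $\frac12$ for the optical inputs. We extend the process to $t=-\infty$, with $u=v=0$ before the protocol, and let it end at $t=0$.

Put $\lambda=\gd/M=\eta\Gamma M$ and $h(t)=h_0e^{\lambda t}$. Shift the inputs by
\begin{align}
\delta\ain&=-\sqrt\eta\,(uh+vh^*),\\
\sqrt\gamma\,\delta\bin&=-\Big[\lambda+\frac\gamma2+\frac{1-2\eta}2\big(|u|^2-|v|^2\big)\Big]h.
\end{align}
Substitution in Eq.~\eqref{model} shows that $b$ shifts by $h(t)$ while $\aout$ does not shift at all. For a suitable phase of $h_0$, the quantity $X-Y$ thus shifts by $2|\xi||h_0|$, whatever $Y$ is. The Cauchy--Schwarz inequality then gives $V\ge4|\xi|^2|h_0|^2/I$, where
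\begin{equation}
I=2\int_{-\infty}^0\left(\frac{|\delta\bin|^2}{\nb+\frac12}+2|\delta\ain|^2\right)dt.
\end{equation}

The assumption $\max(2,1/\eta)\le M\le\nb$ implies $\Gamma\le\lambda\le\gd/2$ and $\gamma\le\lambda$. It also gives $\gamma(\nb+\frac12)\ge\frac56(\gd-\Gamma)\ge\frac5{12}\gd$. Using $\sqrt\gamma\,|\delta\bin|\le2\lambda|h|$ and $|\delta\ain|^2\le2\eta\Gamma|h|^2$, we find
\begin{equation}
I\le\frac{|h_0|^2}{\lambda}\left(\frac{48\lambda^2}{5\gd}+4\eta\Gamma\right)\le\frac{14|h_0|^2}{M}.
\end{equation}
Therefore $V(\xi)/2\ge M|\xi|^2/7$.

\subsection{Fidelity and negativity}

The characteristic function of the target has modulus at most one. By Eq.~\eqref{chi}, with $y=|\xi|^2$,
\begin{equation}
F\le\int\frac{d^2\xi}{\pi}|\chi|\le\int_0^\infty\min\{1,e^{\ell-My/7}\}\,dy=\frac{7(\ell+1)}M.
\end{equation}
The Wigner and Husimi functions are the Fourier transforms of $\chi$ and $\chi e^{-|\xi|^2/2}$, and the Husimi function is nonnegative. At every point, therefore,
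\begin{align}
-W&\le\int\frac{d^2\xi}{\pi^2}|\chi|\big(1-e^{-|\xi|^2/2}\big)\nonumber\\
&\le\frac1{2\pi}\int_0^\infty y\,\min\{1,e^{\ell-My/7}\}\,dy\nonumber\\
&=\frac{49(\ell^2+2\ell+2)}{4\pi M^2}\le\frac{4(\ell+2)^2}{M^2}.
\end{align}
This proves Eq.~\eqref{converse}.

\begin{thebibliography}{99}
\bibitem{Patel} R. N. Patel \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 133602 (2021).
\bibitem{Enzian1} G. Enzian \emph{et al.}, Phys. Rev. Lett. \textbf{126}, 033601 (2021).
\bibitem{Enzian2} G. Enzian \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 243601 (2021).
\bibitem{Agarwal} G. S. Agarwal and K. Tara, Phys. Rev. A \textbf{46}, 485 (1992).
\bibitem{Zavatta} A. Zavatta, V. Parigi, and M. Bellini, Phys. Rev. A \textbf{75}, 052106 (2007).
\bibitem{Fiurasek} J. Fiur\'a\v{s}ek, Phys. Rev. A \textbf{80}, 053822 (2009).
\bibitem{LeeNha} S.-Y. Lee and H. Nha, Phys. Rev. A \textbf{82}, 053812 (2010).
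\bibitem{Walschaers} M. Walschaers and N. Treps, Phys. Rev. Lett. \textbf{124}, 150501 (2020).
\bibitem{Xiang} Y. Xiang \emph{et al.}, arXiv:2104.00451.
\bibitem{Hong} S. Hong \emph{et al.}, Science \textbf{358}, 203 (2017).
\bibitem{Velez} S. T. Velez \emph{et al.}, Phys. Rev. X \textbf{9}, 041007 (2019).
\bibitem{Vanner} M. R. Vanner, M. Aspelmeyer, and M. S. Kim, Phys. Rev. Lett. \textbf{110}, 010504 (2013).
\bibitem{Khalili} F. Khalili \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 070403 (2010).
\bibitem{Milburn} T. J. Milburn, M. S. Kim, and M. R. Vanner, Phys. Rev. A \textbf{93}, 053818 (2016).
\bibitem{Cryer} E. A. Cryer-Jenkins \emph{et al.}, arXiv:2408.01734.
\bibitem{Clarke} J. Clarke \emph{et al.}, arXiv:2408.01735.
\bibitem{Bordin} M. Bordin, arXiv:2601.09431.
\bibitem{Miao} H. Miao, S. Danilishin, and Y. Chen, Phys. Rev. A \textbf{81}, 052307 (2010).
\bibitem{Direkci} S. Direkci, K. Winkler, C. Gut, M. Aspelmeyer, and Y. Chen, arXiv:2502.02979.
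\bibitem{Reeh} H. Reeh and S. Schlieder, Nuovo Cimento \textbf{22}, 1051 (1961).
\bibitem{Gendra} B. Gendra \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 100501 (2013).
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{Pirandola} S. Pirandola, G. Spedalieri, S. L. Braunstein, N. J. Cerf, and S. Lloyd, Phys. Rev. Lett. \textbf{113}, 140405 (2014).
\bibitem{Tsang} M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. \textbf{106}, 090401 (2011).
\end{thebibliography}

\end{document}
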